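# A complete tame Euler system for GSp₄ over imaginary quadratic fields, and Bloch–Kato Selmer groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Setting

Fix any prime $p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. Write $|\cdot|_p$ for the resulting absolute value on $\mathbb C$. Let $L/\mathbb Q_p$ be a sufficiently large finite extension, with ring of integers $\mathcal O$ and uniformiser $\varpi$. The symbol $\mathrm{Fr}$ denotes arithmetic Frobenius. We fix the following data.

- An imaginary quadratic field $K\subset\mathbb C$, with discriminant $-D$, class number $h_K$ and $w_K$ units. Its ray class field modulo $\mathfrak n$ is $K[\mathfrak n]$.
- A unitary cuspidal representation $\Pi$ of $\mathrm{GSp}_4/\mathbb Q$ of general type and any level, cohomological of weight $(k_1,k_2)=(a+b+3,a+3)$ with $a,b\ge0$. Its spin Galois representation is $V_\Pi$, normalised as in [G].
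- A Hecke character $\psi$ of $K$ modulo $\mathfrak f$, with $\psi((x))=x^{d+1}$ for $x\equiv1 \bmod \mathfrak f$. Its avatar $\psi_p$ satisfies $\psi_p(\mathrm{Fr}_{\mathfrak l}^{-1})=\psi(\mathfrak l)$.
- An integer $r$ with $\max(0,d-a)\le r\le\min(b,d)$. We put $k=b+d-2r$.

Set
$$V=V_\Pi^*(-1-a-r)\otimes\psi_p^{-1},\qquad V^D=V^*(1),\qquad Q_{\mathfrak l}(X)=\det(1-X\,\mathrm{Fr}_{\mathfrak l}^{-1}\mid V^D).$$
Let $T\subset V$ be a stable lattice and $T^D=T^*(1)$. Let $\mathcal Z\subset H^1(K,V)$ be the span, over all test data, of the Hsu–Jin–Sakamoto classes for $\Pi$ and the theta series of $\psi$ (see §4.1). The Bloch–Kato subgroups $H^1_e\subset H^1_f\subset H^1_g$ for lattices are defined by inverse image.

### 1.2 Previous results

To my knowledge the best results over $K$ are those of Groutides [G, Theorems 1 and 2], who adapts the CM patching of Lei–Loeffler–Zerbes [LLZ].

- For $d=r=0$ and $p$ prime to the level and to $DN\mathfrak f$, he constructs classes satisfying the norm relations at split primes. He remarks that his technique allows $d>0$.
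- If moreover $p$ is odd, $\Pi$ has **level one**, $k_1>k_2$, the Galois image is big and his bottom class (an element of $\mathcal Z$) is non-zero, he bounds the **strict** Selmer group of $V^D/T^D$.

He leaves general level and Bloch–Kato Selmer groups to future work.

Over $\mathbb Q$, Hsu–Jin–Sakamoto [HJS] construct a cyclotomic Euler system for $\mathrm{GSp}_4\times\mathrm{GL}_2$ at ordinary $p$. Loeffler–Zerbes [LZ1] apply it to certain critical twists, whereas the twists above are non-critical. In [LZ2] they show, over $\mathbb Q$ and for odd $p$, that an $H^1_f$ condition on an Euler system passes to its Kolyvagin classes.

### 1.3 New results

**Theorem A.** *For every $z\in\mathcal Z$ there are a finite set $S$ of rational primes, an integer $C$, and classes $z_{\mathfrak n}\in H^1(K[\mathfrak n],T)$ for all ideals $\mathfrak n$ prime to $S$, with the following properties. They lie in $H^1_g$ above $p$, they satisfy $\operatorname{cores}_{K[1]/K}z_1=p^Cz$, and for every prime $\mathfrak l$ outside $S$, split or inert,*
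$$\operatorname{cores}z_{\mathfrak{nl}}=\begin{cases}Q_{\mathfrak l}(\mathrm{Fr}_{\mathfrak l}^{-1})\,z_{\mathfrak n}&\text{if }\mathfrak l\nmid\mathfrak n,\\ z_{\mathfrak n}&\text{if }\mathfrak l\mid\mathfrak n.\end{cases}\tag{1}$$

There is no condition on $p$. It may equal $2$, ramify in $K$, or divide the level.

From now on, $K(\mathfrak n)$ denotes either $K[\mathfrak n]$ for all $\mathfrak n$, or its maximal $p$-subextension for all $\mathfrak n$. We assume that $S$ contains $p$ and the primes ramified in $K$ or $T$. A *split Euler system* is a family $z_{\mathfrak n}\in H^1(K(\mathfrak n),T)$ satisfying (1) whenever $\mathfrak l$ lies over a split prime not dividing $N\mathfrak n$. It is *de Rham* if its classes lie in $H^1_g$ above $p$. Consider the conditions:

- **(γ)** Some $\gamma\in G_{K(1)(\mu_{p^\infty})}$ has $\det(1-\gamma\mid V)\ne0$.
- **(τ)** $V$ is absolutely irreducible, and some $\tau\in G_{K(\mu_{p^\infty})}$ has $\dim V/(\tau-1)V=1$.
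- **(I)** (γ) and (τ) hold, $p\nmid h_Kw_K$, $T/\varpi T$ is irreducible, $T/(\tau-1)T\cong\mathcal O$, and $\gamma$ acts as a scalar not congruent to $1$ modulo $\varpi$.

**Theorem B.** *Let $V$ be any $p$-adic representation of $G_K$, unramified outside $S$, which satisfies (γ). Every class of a split Euler system lies in $H^1_f$ at all places not above $p$. If $V$ and the Euler system are de Rham, the same holds above $p$.*

**Theorem C.** *Let $V$ be as in §1.1. Suppose that a de Rham split Euler system has non-torsion bottom class $z=\operatorname{cores}_{K(1)/K}z_1$.*

1. *Under (τ), $H^1_f(K,V^D)=0$ and $H^1_f(K,V)=Lz$.*
2. *Under (I), $\operatorname{length}H^1_f(K,V^D/T^D)\le\operatorname{length}\big(H^1_f(K,T)/\mathcal Oz\big)$.*

**Proposition D.** *Let $V$ be as in §1.1.*

1. *(γ) holds if $V_\Pi$ is absolutely irreducible, hence for all $p\ge5$.*
2. *(τ) holds if $\Pi_\ell$ is a twist of the Steinberg representation for some $\ell\ne p$.*
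3. *(I) holds for all but finitely many $p$ if $\Pi$ is neither an automorphic induction nor a symmetric cube lift.*

Thus $\mathcal Z\subset H^1_f(K,V)$ for all $p\ge5$. Moreover, in cases 2 and 3,
$$\mathcal Z\neq0\ \Longrightarrow\ H^1_f(K,V)=\mathcal Z\text{ has dimension one, and }H^1_f(K,V^D)=0 .$$
These are the dimensions predicted by Bloch and Kato. The result holds in any level, includes $k_1=k_2$, and needs no ordinarity.

Theorem B also removes the hypothesis "level one and $k_1>k_2$" from [G, Theorem 2] as stated. That hypothesis is used there only to place the classes in $H^1_f$ away from $p$, and (γ) is among the other hypotheses of that theorem.

As in [G], non-vanishing of the bottom class remains an assumption in the Selmer bounds. I do not construct classes with conductor divisible by primes above $p$.

**Sources of the methods.** Proving norm relations by local multiplicity one is due to Loeffler–Skinner–Zerbes [LSZ]. In place of CM patching I use the Betti classes of Hecke's theta series. Theta classes are also used, for elliptic modular forms, in [Th], and I claim no priority for §2. Using $\gamma$ in place of a $\mathbb Z_p$-extension comes from Rubin [R, §9.1], who assumes the local conditions that Theorem B proves. The descent in §6 follows Kolyvagin and [R, Ch. 5]. Lemma 6.1 has precedents in [LLZ] and [LZ2].

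## 2. Theta classes with bounded denominators

In this section "bounded" refers to $|\cdot|_p$. Let $\mathfrak n$ be prime to $p\mathfrak f$ and put $G_{\mathfrak n}=\mathrm{Gal}(K[\mathfrak n]/K)$. For a character $\chi$ of $G_{\mathfrak n}$, write $\chi(\mathfrak l)=\chi(\mathrm{Fr}_{\mathfrak l}^{-1})$. Define
$$g_{\chi,\mathfrak n}=\sum_{(\mathfrak a,\mathfrak{fn})=1}\psi\chi(\mathfrak a)q^{N\mathfrak a},\qquad \theta_{\mathfrak n}=\frac1{|G_{\mathfrak n}|}\sum_\chi g_{\chi,\mathfrak n}.$$
These are cusp forms of weight $d+2$ on $\Gamma_1(DN(\mathfrak{fn}))$. Write $\psi((x))=\varepsilon(x)x^{d+1}$, where $\varepsilon$ is a character modulo $\mathfrak f$, extended by zero. If $w_{\mathfrak n}\le 6$ is the number of units congruent to $1$ modulo $\mathfrak n$, then
$$w_{\mathfrak n}\theta_{\mathfrak n}=\sum_{x\in1+\mathfrak n}\varepsilon(x)x^{d+1}q^{Nx}.\tag{2}$$

For $n>i\ge0$ and $u\in\mathbb C/\mathcal O_K$, define by analytic continuation
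$$E_{i,n}(u)=\sum_{0\ne x\in u+\mathcal O_K}\bar x^{\,i}x^{-n}|x|^{-2s}\Big|_{s=0}.$$
We use two classical facts ([We, Ch. VI and VIII], [dS, II.3]). The function $E=E_{0,1}$ is odd and differs from the Weierstrass $\zeta$-function by an $\mathbb R$-linear function. For $u\ne0$, the value $E_{i,n}(u)$ is a polynomial in $E(u),\wp(u),\wp'(u)$ with coefficients independent of $u$.

**Lemma 2.1.** *For fixed $i,n,t$, the function $E_{i,n}$ is bounded on the torsion points whose order has $p$-adic valuation at most $t$.*

*Proof.* View the Weierstrass curve of $\mathbb C/\mathcal O_K$ over $\overline{\mathbb Q}_p$. The formal logarithm is injective on a small disc about the origin, so this disc contains no non-zero torsion point. Hence $\wp$ and $\wp'$ are bounded on all non-zero torsion points.

If $u,v,u+v\neq0$, the Frobenius–Stickelberger identity gives
$$\big(E(u)+E(v)-E(u+v)\big)^2=\wp(u)+\wp(v)+\wp(u+v).$$
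Otherwise the left side is zero. So $E$ induces a homomorphism from the torsion points to $\mathbb C/B$, for some $p$-adic ball $B$ about $0$. If $Nu=0$, then $E(u)\in N^{-1}B$. The polynomial expression for $E_{i,n}$ finishes the proof. ∎

**Proposition 2.2.** *The periods $\int_\alpha^\beta\theta_{\mathfrak n}(\tau)\tau^j\,d\tau$, for cusps $\alpha,\beta$ and $0\le j\le d$, are bounded independently of $\mathfrak n,\alpha,\beta$.*

*Proof.* By Manin's continued fraction argument, it suffices to bound $\int_0^{i\infty}(\theta_{\mathfrak n}|g)\tau^jd\tau$ for $g\in\mathrm{SL}_2(\mathbb Z)$. The substitution $\tau\mapsto-1/\tau$ exchanges $j$ and $d-j$, so we may assume $2j\ge d$.

For $\phi\in\mathcal S(\mathbb A_{K,f})$ put $\vartheta_\phi=\sum_{x\in K}\phi(x)x^{d+1}q^{Nx}$. By (2), $w_{\mathfrak n}\theta_{\mathfrak n}=\vartheta_{\phi_p\otimes\phi^p}$, where $\phi_p$ is independent of $\mathfrak n$ and $|\phi^p|_p\le1$.

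The group $\mathrm{SL}_2(\mathbb Z)$ acts on these series through the product of the local Weil representations. The orbit of $\phi_p$ is finite. Away from $p$, the standard generators act by multiplication by roots of unity, and by a root of unity times the Fourier transform. Compact open subgroups have self-dual volume a $p$-adic unit there, so the bound $|\phi^p|_p\le1$ is preserved.

Therefore $\theta_{\mathfrak n}|g=\vartheta_\phi$ with $\phi$ uniformly bounded, supported on $M^{-1}\widehat{\mathcal O}_K$ and periodic modulo $M\widehat{\mathcal O}_K$, for an integer $M$ of fixed $p$-adic valuation. By Mellin transform, its period is a constant depending only on $j$ times
$$M^{d-2j-1}\sum_{u\in M^{-2}\mathcal O_K/\mathcal O_K}\phi(M\bar u)\,E_{d-j,j+1}(u).$$
Lemma 2.1 and the ultrametric inequality bound this sum. ∎

Let $\pi_\chi$ be the unitary automorphic representation attached to $\psi\chi$, and put $\pi'_\chi=\pi_{\chi,f}\otimes|\det|^{-d/2}$. It contains $g_{\chi,\mathfrak n}$. The $\pi'_\chi$-part of $H^1_c(Y_{\mathrm{GL}_2,\overline{\mathbb Q}},\mathrm{Sym}^d)$ is
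$$\pi'_\chi\otimes\big(\psi_p\chi\oplus(\psi_p\chi)^c\big)$$
as a $G_K$-module, and complex conjugation exchanges the summands.

Let $f\mapsto[f]$ be the Eichler–Shimura map. Integral $H^1_c$ at level $\Gamma_1(N)$, $N\ge5$, is the group of integral modular symbols [AS, Prop. 4.2]. So Proposition 2.2 says that the classes $[\theta_{\mathfrak n}]$ have bounded denominators.

Choose $\gamma_0$ in an inertia group of $G_K$ above $p$ with $\psi_p(\gamma_0)\ne\psi_p^c(\gamma_0)$. This is possible because the Hodge–Tate weights differ. Every $\chi$ and $\chi^c$ is trivial on $\gamma_0$. Put
$$\Theta(f)=(\gamma_0-\psi_p^c(\gamma_0))\,\varsigma\,[f],$$
where $\varsigma$ is the identity or complex conjugation, chosen so that $\Theta(g_{1,1})\ne0$. We obtain:

**Corollary 2.3.** *The map $\Theta$ is $\mathrm{GL}_2(\mathbb A_f)$-equivariant and non-zero on $\pi'_1$. The group $G_K$ acts on $\Theta(\pi'_\chi)$ by $\psi_p\chi$. The classes $\Theta(\theta_{\mathfrak n})$ have denominators bounded independently of $\mathfrak n$.*

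## 3. The local computation

Let $F=\mathbb Q_\ell$ with $\ell\ne p$, and let $\mathbf e$ be an additive character of conductor $\mathbb Z_\ell$. Embed $H=\mathrm{GL}_2\times_{\mathrm{GL}_1}\mathrm{GL}_2$ in $\mathrm{GSp}_4$ as in [G], with $h_1$ in the four corners and $h_2$ in the middle block.

In this section $\Pi$ is an irreducible unramified principal series induced from a unitary character, with spin Satake parameter $A$. The representation $\pi$ of $\mathrm{GL}_2(F)$ is either induced from a unitary character or is unitary supercuspidal. We use Whittaker models for $\mathbf e(n_{12}+n_{23})$ and $\mathbf e^{-1}$ respectively. Haar measures give the groups of $\mathbb Z_\ell$-points volume one.

For $\Phi\in\mathcal S(F^2)$, $W\in\Pi$ and $W'\in\pi$, Novodvorsky's integral is
$$Z(s,\Phi\otimes W\otimes W')=\int_{N_H\backslash H}\Phi((0,1)h_1)\,W(h)\,W'(h_2)\,|\det h|^s\,dh .$$
These integrals are rational in $\ell^{-s}$ with a common denominator, and normalised spherical data give $L(s,\Pi\times\pi)$ ([LPSZ, §8], [G, §3.4]). Put
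$$\mathcal X_s=\mathrm{Hom}_H(\mathcal S(F^2)\otimes\Pi\otimes\pi\otimes|\det|^s,\mathbb C).$$

For $g\in\mathrm{GL}_2(F)$ and a column vector $v\in F^2$, put
$$m(g)=\mathrm{diag}(\det g,\,g,\,1),\qquad n(v)=\begin{pmatrix}1&-v_2&v_1&0\\&1&0&v_1\\&&1&v_2\\&&&1\end{pmatrix}.$$
Then $m(g)n(v)m(g)^{-1}=n(gv)$. Let $U$ be the Klingen unipotent radical and $U_0$ its centre. The stabiliser of $(0,1)$ in $H$ is $H_0=U_0\rtimes m(\mathrm{GL}_2)$.

**Lemma 3.1** (compare [Lo]). *$\dim\mathcal X_s\le1$ for all $s$.*

*Proof.* The Fourier transform, together with the automorphism $h\mapsto h/\det h$, identifies $\mathcal X_s$ with the space $\mathcal X_{1-s}$ for $\Pi\otimes\omega_\Pi^{-1}$ and $\pi\otimes\omega_\pi^{-1}$. So we may assume $\Re s\ne0$.

Consider the quotient $\Phi\mapsto\Phi(0)$. The centre acts on its tensor product with $\Pi\otimes\pi\otimes|\det|^s$ by a non-unitary character, so it supports no invariant form. Restriction to $\mathcal S(F^2\smallsetminus0)$ and Frobenius reciprocity therefore give
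$$\mathcal X_s\hookrightarrow\mathrm{Hom}_{\mathrm{GL}_2}(\Pi_{U_0}\otimes\pi\otimes|\det|^{s-1},\mathbb C).$$

Let $P\supset N$ be the mirabolic and upper unipotent subgroups of $\mathrm{GL}_2$. Let $J$ be the twisted Jacquet module of $\Pi$ for the character $n(v)\mapsto\mathbf e(-v_2)$ of $U$. The Bernstein–Zelevinsky sequences [BZ, §5], with unnormalised functors, are
$$0\to\text{c-Ind}_P^{\mathrm{GL}_2}J\to\Pi_{U_0}\to\Pi_U\to0,\qquad 0\to\text{c-Ind}_N^P\mathbf e\to J\to J_N\to0.$$
The second uses uniqueness of the Whittaker model of $\Pi$.

A scalar $y\in\mathrm{GL}_2(F)$ has eigenvalues of absolute value $|y|^2$ on $\Pi_U$, hence $|y|^{2\Re s}$ on $\Pi_U\otimes\pi\otimes|\det|^{s-1}$. So $\Pi_U$ contributes nothing, and
$$\mathcal X_s\hookrightarrow\mathrm{Hom}_P(J\otimes\pi\otimes|\det|^{s-2},\mathbb C).$$

The module $J_N$ is a quotient of the Siegel Jacquet module. So $\mathrm{diag}(y,1)$ has eigenvalues of absolute value $|y|^{3/2}$ on $J_N$, and $|y|^{1/2}$ on $\pi_N$. With the twist the total is $|y|^{\Re s}$, so $J_N$ contributes nothing. The remaining piece contributes the space of Whittaker functionals on $\pi$, which has dimension one. ∎

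**Corollary 3.2.** *Suppose that $Z(s,x')=R(s)Z(s,x)$ with $R\in\mathbb C[\ell^{-s}]$. Then $\Lambda(x')=R(s_0)\Lambda(x)$ for every $s_0$ and every $\Lambda\in\mathcal X_{s_0}$.*

*Proof.* The leading Laurent coefficient at $s_0$ of the functional $Z(s,\cdot)$ is a non-zero element of $\mathcal X_{s_0}$ satisfying this identity. It spans $\mathcal X_{s_0}$ by Lemma 3.1. ∎

For $t\ge1$, let $\Phi_t$ be the characteristic function of $(0,1)+\ell^t\mathbb Z_\ell^2$. Let $K_1(\ell^t)$ be its stabiliser in $\mathrm{GL}_2(\mathbb Z_\ell)$, which has index $i_t=\ell^{2t-2}(\ell^2-1)$. Put
$$\mathcal U_t=\{h\in H(\mathbb Z_\ell):h_1\equiv h_2\equiv\mathrm{diag}(*,1)\bmod\ell^t\}.$$
For $e\ge1$ define the finite sum of cosets
$$\xi_e=\ell^{-2e}\int_{\ell^{-e}\mathbb Z_\ell^2}\mathbf e(v_2)\,[n(v)]\,dv\ \in\ \overline{\mathbb Z}_p\big[\mathrm{GSp}_4(F)/\mathrm{GSp}_4(\mathbb Z_\ell)\big].$$
Let $W_0\in\Pi$ be the normalised spherical vector.

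**Lemma 3.3.** *Fix $e$, and let $t\ge e$ be sufficiently large.*

1. *The group $\mathcal U_t$ fixes $\Phi_t$ and $\xi_e$, and $i_ti_e\operatorname{vol}(\mathcal U_t)$ is a power of $\ell$.*
2. *For every $W'$ fixed by $K_1(\ell^e)$,*
$$Z(s,\ i_ti_e\,\Phi_t\otimes\xi_eW_0\otimes W')=\sum_{n\ge0}\operatorname{tr}\mathrm{Sym}^n(A)\;W'(\mathrm{diag}(\ell^n,1))\;\ell^{n(1/2-s)} .$$

*Proof.* For $y\in\mathbb Z_\ell^\times$, the element $m(\mathrm{diag}(y,1))$ sends $[n(v_1,v_2)]$ to $[n(yv_1,v_2)]$, so it fixes $\xi_e$. For large $t$, the principal congruence subgroup of level $\ell^t$ fixes each coset in $\xi_e$. These elements generate $\mathcal U_t$. Its index in $H(\mathbb Z_\ell)$ is $|\mathrm{SL}_2(\mathbb Z/\ell^t)|^2=\ell^{6t-4}(\ell^2-1)^2$. This proves part 1.

The integrand in part 2 is supported on $H_0\mathcal U_t$ and is right $\mathcal U_t$-invariant. So the left side equals
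$$i_e\int_{N\backslash\mathrm{GL}_2}(\xi_eW_0)(m(g))\,W'(g)\,|\det g|^{s-1}dg.$$
Since $W_0(m(g)n(v))=\mathbf e(-(0,1)gv)\,W_0(m(g))$, orthogonality of characters gives
$$(\xi_eW_0)(m(g))=\Phi_e((0,1)g)\,W_0(m(g)).$$
The integrand is now supported on $PK_1(\ell^e)$ and is right $K_1(\ell^e)$-invariant. The expression becomes
$$\int_{F^\times}W_0(\mathrm{diag}(y,y,1,1))\,W'(\mathrm{diag}(y,1))\,|y|^{s-2}d^\times y.$$
By the Casselman–Shalika formula, $W_0(\mathrm{diag}(\ell^n,\ell^n,1,1))$ is $\ell^{-3n/2}\operatorname{tr}\mathrm{Sym}^n(A)$ for $n\ge0$ and is zero for $n<0$. ∎

## 4. Proof of Theorem A

### 4.1 The geometric input

We recall the construction of [HJS], in the conventions of [LSZ] and [G, §§4.1, 5.4]. Put $\Pi'=\Pi_f\otimes|\mu|^{-(2a+b)/2}$, where $\mu$ is the multiplier, and $\mathscr W=\mathscr V^{a,b}\boxtimes\mathrm{Sym}^d$. We use the following results.

**(a)** The $\Pi'$-part of $H^3_c(Y_{\mathrm{GSp}_4,\overline{\mathbb Q}},\mathscr V^{a,b})$ is $\Pi'\otimes V_\Pi$, and its Hecke eigenvalues occur in no other degree. The unramified $\Pi_\ell$ are as in §3. See [Wa] and [LSZ, §10].

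**(b)** There are motivic classes $\mathrm{Eis}_\Phi\in H^1(Y_{\mathrm{GL}_2},\mathscr H^k(1))$, equivariant in $\Phi\in\mathcal S(\mathbb A_f^2)$. Here $\Phi(0)=0$ is required if $k=0$. A positive rational scalar $y$ acts on them by $y^{-k}$. Let $c\nmid6p$ be a prime and let $\varpi_c$ be the scalar $c$ at the place $c$. Suppose that $\Phi$ is integer-valued, equal to $1_{\mathbb Z_c^2}$ at $c$, and supported in $\mathbb Z_p^2$ at $p$. Then $(c^2-\varpi_c)\mathrm{Eis}_\Phi$ is $p$-integral at every sufficiently small level in $\mathrm{GL}_2(\widehat{\mathbb Z})$ fixing $\Phi$. See [LSZ, §7], where $\varpi_c$ appears as $c^{-k}$ times the scalar $c^{-1}$ away from $c$.

**(c)** Pullback to $Y_H(U_H)$, followed by the branching map and pushforward, gives
$$\iota_*\mathrm{Eis}_\Phi\in H^5\big(Y_{\mathrm{GSp}_4}(U_4)\times Y_{\mathrm{GL}_2}(U_2),\mathscr W^*(3-a-r)\big)$$
for sufficiently small levels with $U_H\subset H(\mathbb A_f)\cap(U_4\times U_2)$ fixing $\Phi$. This operation respects fixed lattices in the coefficient sheaves [HJS, §§3–5].

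By (a), there is a spherical Hecke operator $\mathsf T$ with integer coefficients that kills the geometric cohomology of $Y_{\mathrm{GSp}_4}(U_4)$ with coefficients $\mathscr V^{a,b,*}_{\mathbb Z_p}$ in degrees $\ge4$, and whose transpose acts on $(\Pi')^{U_4}$ by a scalar $\lambda\ne0$. By the Künneth formula, $\mathsf T^2$ kills the integral geometric $H^5$ of the product. Applying $\lambda^{-2}\mathsf T^2$ and the Hochschild–Serre spectral sequence gives a map $\mathrm{AJ}$ to $H^1(\mathbb Q,H^4)$. Its denominator depends on $U_4$ but **not on $U_2$**.

Let $x\in(\Pi')^{U_4}$. Let $\eta\in H^1_c(Y_{\mathrm{GL}_2}(U_2)_{\overline{\mathbb Q}},\mathrm{Sym}^d)$ be a class on which $G_E$ acts by $\psi_p$, where $E/K$ is finite. Poincaré duality defines
$$\mathfrak z(\Phi,x,\eta)=\operatorname{vol}(U_H)\,\big\langle\mathrm{AJ}(\iota_*\mathrm{Eis}_\Phi),\,x\otimes\eta\big\rangle\in H^1(E,V)\otimes_L\overline{\mathbb Q}_p.\tag{3}$$
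This is the pairing of [HJS]. It is independent of the levels and satisfies
$$\mathfrak z(h\Phi,hx,h\eta)=|\det h|^{-a-r}\,\mathfrak z(\Phi,x,\eta)\qquad(h\in H(\mathbb A_f)).\tag{4}$$
In the unitary normalisation, (4) is the equivariance defining $\mathcal X_{-k/2}$.

The space $\mathcal Z$ is spanned by the classes (3) with $E=K$, with $L$-rational data, and with $\eta\in\Theta(\pi_1')$.

Regulators of homologically trivial motivic classes on any variety over a $p$-adic field lie in $H^1_g$ [NN, Theorem B]. Applied to powers of the universal abelian schemes, this shows that all classes (3) lie in $H^1_g$ above $p$.

### 4.2 The classes

The form $g_{1,1}$ generates $\pi'_1$, and $H$ surjects onto its second factor. So (4) lets us write $z$ as a finite sum of terms $\mathfrak z(\Phi,x,\Theta g_{1,1})$ with $\Phi$ integer-valued. We treat each term separately and add the results.

Choose a prime $c\nmid 6p$ at which $\Phi$ is spherical, and replace $\Phi$ by $(c^2-\varpi_c)\Phi$. By (4) this multiplies the term by $c^2-c^{-k}\zeta$ with $|\zeta|=1$. We absorb this non-zero factor into $x$.

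Let $S$ contain the primes dividing $6pcDN\mathfrak f$ and those at which $\Phi$ or $x$ is not spherical. For $\mathfrak n$ prime to $S$ and each $\ell^e\,\|\,N\mathfrak n$ with $e\geq1$, choose $t$ as in Lemma 3.3. At these primes, replace the component of $\Phi$ by $i_ti_e\Phi_t$ and apply $\xi_e$ to $x$. Call the results $\Phi_{\mathfrak n}$ and $x_{\mathfrak n}$, and put
$$z_{\mathfrak n}=\mathfrak z(\Phi_{\mathfrak n},x_{\mathfrak n},\Theta\theta_{\mathfrak n})\in H^1(K[\mathfrak n],V)\otimes\overline{\mathbb Q}_p .$$

**Norm relations.** Put $z_{\chi,\mathfrak n}=\mathfrak z(\Phi_{\mathfrak n},x_{\mathfrak n},\Theta g_{\chi,\mathfrak n})$. By Corollary 2.3, $G_{\mathfrak n}$ acts on it by $\chi$. Hence $\operatorname{cores}z_1=z$, and
$$z_{\mathfrak n}=\frac1{|G_{\mathfrak n}|}\sum_{\chi\in\widehat G_{\mathfrak n}}z_{\chi,\mathfrak n},\qquad \operatorname{cores}z_{\mathfrak{nl}}=\frac1{|G_{\mathfrak n}|}\sum_{\chi\in\widehat G_{\mathfrak n}}z_{\chi,\mathfrak{nl}}.$$

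Fix $\chi\in\widehat G_{\mathfrak n}$ and let $\ell$ be the prime below $\mathfrak l$. The dihedral representation $\pi_{\chi,\ell}$ is of the type allowed in §3. For $\mathfrak m\in\{\mathfrak n,\mathfrak{nl}\}$, the form $g_{\chi,\mathfrak m}=\sum a_nq^n$ is a pure tensor. Its component at $\ell$ satisfies $W'(\mathrm{diag}(\ell^n,1))=a_{\ell^n}\ell^{-n(d+2)/2}$. The data for $\mathfrak n$ and $\mathfrak{nl}$ differ only at $\ell$.

We claim that the zeta integral of the datum for $\mathfrak m$ at $\ell$ is
$$\prod_{\mathfrak l'\mid\ell,\ \mathfrak l'\nmid\mathfrak m}L_{\mathfrak l'}(s),\qquad L_{\mathfrak l'}(s)^{-1}=\det\big(1-\psi\chi(\mathfrak l')\,(N\mathfrak l')^{-s-(d+1)/2}A^{\deg\mathfrak l'}\big).$$
There are three cases.

- If $\ell\nmid N\mathfrak m$, this is the spherical formula.
- If every prime above $\ell$ divides $\mathfrak m$, then $a_{\ell^n}=0$ for $n>0$, and Lemma 3.3 gives $1$.
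- Otherwise $\ell$ splits and exactly one prime $\mathfrak l'$ above it does not divide $\mathfrak m$. Then $a_{\ell^n}=\psi\chi(\mathfrak l')^n$, and Lemma 3.3 gives $L_{\mathfrak l'}(s)$.

The eigenvalues of $\mathrm{Fr}_{\mathfrak l}^{-1}$ on $V^D$ are those of $\psi(\mathfrak l)(N\mathfrak l)^{(b-2r-1)/2}A^{\deg\mathfrak l}$. So $L_{\mathfrak l}(-k/2)^{-1}=Q_{\mathfrak l}(\chi(\mathfrak l))$. Corollary 3.2 now gives $z_{\chi,\mathfrak{nl}}=Q_{\mathfrak l}(\chi(\mathfrak l))z_{\chi,\mathfrak n}$ if $\mathfrak l\nmid\mathfrak n$, and $z_{\chi,\mathfrak{nl}}=z_{\chi,\mathfrak n}$ otherwise. This proves (1) with $\overline{\mathbb Q}_p$-coefficients.

**Bounded denominators.** Fix a small level $U_4$ fixing $x$, hyperspecial outside $S$. Let $U_H$ be the product of a fixed small group at $S$, the groups $\mathcal U_t$ at $\ell\mid N\mathfrak n$, and $H(\mathbb Z_\ell)$ elsewhere. It fixes $\Phi_{\mathfrak n}$ and $\eta=\Theta\theta_{\mathfrak n}$.

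The element $\bigotimes\xi_e$ is a $\overline{\mathbb Z}_p$-linear combination of sums over $U_H$-orbits. By (4), the orbit of a coset $[g]$ with stabiliser $U_g$ contributes
$$[U_H:U_g]\,\mathfrak z(\Phi_{\mathfrak n},gx,\eta)=\operatorname{vol}(U_H)\,\big\langle\mathrm{AJ}(\iota_*\mathrm{Eis}_{\Phi_{\mathfrak n}}),\,gx\otimes\eta\big\rangle .$$
Here the pushforward is from $Y_H(U_g)$ to Siegel level $gU_4g^{-1}$. Since $g_p=1$, translation by $g$ preserves integral structures and returns us to the fixed level $U_4$ and the fixed vector $x$.

Each ingredient now has a denominator bounded independently of $\mathfrak n$ and $g$. For $\operatorname{vol}(U_H)\mathrm{Eis}_{\Phi_{\mathfrak n}}$ this follows from Lemma 3.3(1) and (b), after applying a fixed scalar power of $p$ to arrange the support condition. For $\mathrm{AJ}$ it was shown in §4.1. For $\eta$ it is Corollary 2.3.

**Descent to $T$.** By the Hahn–Banach theorem over $L$, there is an $L$-linear map $\overline{\mathbb Q}_p\to L$ fixing $1$ and taking $\overline{\mathbb Z}_p$ into $\mathcal O$. Apply it to the classes, multiply by a fixed power of $p$, and lift to $H^1(K[\mathfrak n],T)$. Then (1) holds up to torsion.

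Let $\Omega$ be the field cut out by $T$ and $\mu_{p^\infty}$. The extension $\Omega\cap K(\mathfrak n)$ of $K$ is everywhere unramified, so it lies in $K(1)$. Hence, for either meaning of $K(\mathfrak n)$,
$$\text{the image of }G_{K(\mathfrak n)}\text{ in }\mathrm{Gal}(\Omega/K)\text{ is independent of }\mathfrak n.\tag{5}$$
The torsion of $H^1(K[\mathfrak n],T)$ is $H^0(K[\mathfrak n],V/T)$ modulo its divisible part. By (5) this is one fixed finite group. A further fixed power of $p$ therefore makes (1) exact. ∎

## 5. Proof of Theorem B

For local fields of residue characteristic different from $p$, put $H^1_e=0$ and $H^1_g=H^1$. Under local duality, $H^1_f(F,V)$ and $H^1_f(F,V^D)$ are exact annihilators, as are $H^1_g(F,V)$ and $H^1_e(F,V^D)$. Above $p$ this requires $V$ to be de Rham [BK, Prop. 3.8].

**Lemma 5.1.** *Let $F$ be a finite extension of $\mathbb Q_\ell$, where $\ell=p$ is allowed. Let $M$ be a stable lattice in a $p$-adic representation $X$ of $G_F$.*

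1. *There is a $C$ such that $p^CH^1_f(F,M)\subset\operatorname{cores}H^1_f(F',M)$ for all finite unramified $F'/F$. If $\ell\ne p$ and $M$ is unramified, one can take $C=0$.*
2. *For $y\in H^1_f(F,M)$ and $m\ge0$, there is a finite unramified $p$-extension $F'/F$ such that $\operatorname{res}y\in H^1_e(F',X)+p^mH^1(F',M)$ inside $H^1(F',X)$.*

*Proof.* In part 2 any finite unramified $F'$ will do, since we can corestrict to its maximal $p$-subextension and divide by the degree.

Suppose $\ell\ne p$. The group $H^1(\widehat{\mathbb Z},M^{I_F})=M^{I_F}/(\mathrm{Fr}-1)$ has finite index in $H^1_f(F,M)$, with equality if $M$ is unramified. On these groups corestriction is the natural surjection, which gives part 1. A continuous cocycle on $\widehat{\mathbb Z}$ takes values in $p^mM$ on an open subgroup, which gives part 2.

Suppose $\ell=p$. For each $i\ge0$, [F, 5.3.7] gives an exact sequence of Banach spaces
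$$0\to\mathbb Q_p\to t^{-i}B^+_{\rm cris}\xrightarrow{(1-\varphi,\,1)}t^{-i}B^+_{\rm cris}\oplus t^{-i}B^+_{\rm dR}/B^+_{\rm dR}\to0 .$$
Take $t^{-i}A_{\rm cris}$ and its images as unit balls. They are stable under $G_F$ and $W(\overline{\mathbb F}_p)$. Tensor the sequence with $X$, and let $\partial_{F'}$ be the connecting map over $F'$. It takes values in $H^1_f(F',X)$. Fix $i$ so large that $\partial_F$ is onto $H^1_f(F,X)$.

By the open mapping theorem, elements of the unit ball on the right have lifts of bounded norm. So there is a $C_0$, independent of $F'$, such that $p^{C_0}\partial_{F'}(u)$ comes from $H^1(F',M)$ whenever $u$ is $G_{F'}$-invariant and lies in the unit ball.

Write $y=\partial_F(u)$ with $u=(u_1,u_2)$. If $F'/F$ is unramified with residue field $k'$, choose $\omega\in W(k')$ with $\mathrm{Tr}_{F'/F}\,\omega=1$. Then $y=\operatorname{cores}\partial_{F'}(\omega u)$, and $\omega u$ has norm at most that of $u$. As $H^1_f(F,M)$ is finitely generated, part 1 follows.

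By the Dieudonné–Manin theorem, $1-\varphi$ is surjective on $(X\otimes t^{-i}B^+_{\rm cris})^{G_F}$ after extending scalars to $W(\overline{\mathbb F}_p)[1/p]$. By approximation, there is an $x$ defined over a finite unramified $F'$ with $u_1-(1-\varphi)x$ as small as we wish. Then
$$\operatorname{res}y=\partial_{F'}\big(u_1-(1-\varphi)x,\ 0\big)+\partial_{F'}(0,\ u_2-x).$$
The first term lies in $p^mH^1(F',M)$ and the second in $H^1_e(F',X)$. ∎

From here on, $G_{\mathfrak n}=\mathrm{Gal}(K(\mathfrak n)/K)$ and $\Delta=\det(1-\gamma\mid V)\neq0$. For a prime $\mathfrak q$, define a homomorphism on the ray class group by
$$\rho_{\mathfrak q}:\mathrm{Cl}_{\mathfrak q}\to(\mathcal O_K/\mathfrak q)^\times,\qquad\mathfrak a\mapsto y^{w_K}\quad\text{where }\mathfrak a^{h_K}=(y).$$

**Lemma 5.2.** *Fix $\mathfrak n$, a finite place $v$ of $K$, and $j\ge0$. There are infinitely many primes $\mathfrak q$ of degree one, split completely in $K(\mathfrak n)$, such that $Q_{\mathfrak q}(1)\in\Delta\mathcal O^\times$ and $p^j$ divides the order of $\mathrm{Fr}_v$ in $G_{\mathfrak q}$.*

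*Proof.* Put $E=K(\mathfrak n)(\mu_{p^\infty})$. By (5) we may assume $\gamma\in G_E$. Write $v^{h_K}=(y)$ and $x=y^{w_K}$. The Kummer homomorphism $\delta:G_E\to\mathbb Z_p(1)$ of $x$ is non-zero, because $x$ is not a unit and $H^1(\mathrm{Gal}(E/K(\mathfrak n)),\mathbb Q_p(1))=0$.

If $\delta(\gamma)=0$, replace $\gamma$ by $\gamma g^{N!}$, where $\delta(g)\ne0$ and $N$ is large. This does not change the valuation of $\Delta$. So we may assume $\delta(\gamma)\ne0$.

By Chebotarev's theorem, choose $\mathfrak q$ with Frobenius equal to $\gamma$ on $K(\mathfrak n)(T/p^m,\mu_{p^m},x^{1/p^m})$, for $m$ large. Then
$$Q_{\mathfrak q}(1)=\det(1-(N\mathfrak q)^{-1}\mathrm{Fr}_{\mathfrak q}\mid T)\equiv\det(1-\gamma\mid T)\pmod{p^m}.$$
Also $x^{(N\mathfrak q-1)/p^m}\bmod\mathfrak q$ has the same order as $\delta(\gamma)\bmod p^m$, which is at least $p^j$. Since $\rho_{\mathfrak q}(v)=x$, the lemma follows. ∎

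*Proof of Theorem B.* Let $F$ be the completion of $K(\mathfrak n)$ at a finite place, and let $y\in H^1_f(F,T^D)$. Given $m$, take $F'$ as in Lemma 5.1(2). By Lemma 5.2, choose $\mathfrak q$ so that every completion $F''$ of $K(\mathfrak{nq})$ above this place contains $F'$. The norm relation gives
$$Q_{\mathfrak q}(1)\langle z_{\mathfrak n},y\rangle_F=\sum_{F''}\langle z_{\mathfrak{nq}},\operatorname{res}y\rangle_{F''}.$$
The right side lies in $p^m\mathcal O$, because $z_{\mathfrak{nq}}$ is integral and lies in $H^1_g$. Hence $\Delta\langle z_{\mathfrak n},y\rangle_F\in p^m\mathcal O$ for every $m$. So $z_{\mathfrak n}$ annihilates $H^1_f(F,V^D)$, and therefore lies in $H^1_f(F,T)$. ∎

## 6. Proof of Theorem C

By Proposition D(1), proved independently in §7, condition (τ) implies (γ). So Theorem B applies.

### 6.1 Derivative classes

Fix $m\ge1$. An *$m$-prime* is a degree one prime $\mathfrak l$ outside $S$, together with a Frobenius element $\mathrm{Fr}_{\mathfrak l}\in G_K$ agreeing with $\tau$ on $T/p^m$ and on $\mu_{p^{m+3}}$. Let $\sigma_{\mathfrak l}$ be an element of the corresponding inertia group that generates its tame quotient.

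Composing $\rho_{\mathfrak l}$ with a surjection onto $\mathbb Z/p^m$ gives $\lambda_{\mathfrak l}:G_{\mathfrak l}\to\mathbb Z/p^m$. The value $\lambda_{\mathfrak l}(\sigma_{\mathfrak l})$ is a unit times $h_Kw_K$.

For a product $\mathfrak n$ of $m$-primes with distinct residue characteristics, put
$$R_{\mathfrak n}=(\mathcal O/p^m)[\epsilon_{\mathfrak l}:\mathfrak l\mid\mathfrak n]/(\epsilon_{\mathfrak l}^2),\qquad\epsilon_{\mathfrak n}=\prod_{\mathfrak l\mid\mathfrak n}\epsilon_{\mathfrak l},\qquad T_{\mathfrak n}=T\otimes R_{\mathfrak n}.$$
Here $G_K$ acts on $R_{\mathfrak n}$ by $\prod(1+\lambda_{\mathfrak l}\epsilon_{\mathfrak l})$.

Shapiro's lemma identifies $H^1(K(\mathfrak n),T)$ with $H^1(K,T\otimes\mathcal O[G_{\mathfrak n}])$, and turns the action of $g\in G_{\mathfrak n}$ into multiplication by $g^{-1}$. Let $c_{\mathfrak n}\in H^1(K,T_{\mathfrak n})$ be the image of $z_{\mathfrak n}$. Relation (1) becomes
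$$c_{\mathfrak{nl}}\bmod\epsilon_{\mathfrak l}={\det}_{R_{\mathfrak n}}(1-\mathrm{Fr}_{\mathfrak l}\mid T_{\mathfrak n})\;c_{\mathfrak n}.\tag{6}$$

**Lemma 6.1.** *There is a $C$, depending only on $T$, with the following property. If $c_{\mathfrak n}=\epsilon_{\mathfrak n}\kappa$ with $\kappa\in H^1(K,T/p^m)$, then $p^C\kappa$ annihilates $H^1_f(K_v,T^D)$ for all finite $v\nmid\mathfrak n$.*

*Proof.* Over $K(\mathfrak n)$, the class $\kappa$ is the $\epsilon_{\mathfrak n}$-coefficient of $c_{\mathfrak n}$. This is the reduction of an $\mathcal O$-linear combination of conjugates of $z_{\mathfrak n}$. By Theorem B it annihilates $H^1_f(F',T^D)$ for each completion $F'$ above $v$. Since $F'/K_v$ is unramified, Lemma 5.1(1) and the adjointness of restriction and corestriction give the result. ∎

Write $\operatorname{adj}$ for the adjugate of an endomorphism.

**Lemma 6.2.** *Let $c,c'$ be cocycles representing $c_{\mathfrak n},c_{\mathfrak{nl}}$ and satisfying (6) as cocycles. Let $\nu\in\mathcal O$ kill $H^0(K,T_{\mathfrak n})$. Then, omitting subscripts $\mathfrak l$, the element $\nu\Delta$ kills*
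$$\mathcal D(c,c')=c'(\sigma)+\epsilon\,\lambda(\sigma)\operatorname{adj}(1-\mathrm{Fr})\,c(\mathrm{Fr}).$$

*Proof.* Change $c,c'$ by the coboundaries of $u,u'$, preserving (6). Then $u'-\det(1-\mathrm{Fr})u$ is $G_K$-invariant modulo $\epsilon$, and $\mathcal D$ changes by $\epsilon\lambda(\sigma)$ times this element. So $\nu\mathcal D$ depends only on the cohomology classes.

Choose $N\geq1$ with $\mathrm{Fr}^N$ trivial on $T_{\mathfrak n}$. Apply Lemma 5.2 to $\mathfrak{nl}$ and $v=\mathfrak l$, so that $p^m$ divides the order of $\mathrm{Fr}^N$ in $G_{\mathfrak q}$. Put $\widetilde T=T_{\mathfrak n}\otimes\mathcal O[G_{\mathfrak q}]$.

The classes $z_{\mathfrak{nq}}$ and $z_{\mathfrak{nlq}}$ give cocycles $\tilde c,\tilde c'$ with values in $\widetilde T$ and $\widetilde T[\epsilon]$. Choose them to satisfy the analogue of (6). Under the augmentation $\mathcal O[G_{\mathfrak q}]\to\mathcal O$, they represent $Q_{\mathfrak q}(1)c_{\mathfrak n}$ and $Q_{\mathfrak q}(1)c_{\mathfrak{nl}}$. So it suffices to show that $\mathcal D(\tilde c,\tilde c')$ has augmentation zero.

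By Theorem B, $z_{\mathfrak{nlq}}$ is unramified above $\mathfrak l$. Its Shapiro class is therefore represented on $G_{K_{\mathfrak l}}$ by a cocycle with inertia-invariant values. Such values are multiples of the norm element of the cyclic inertia group $I\subset G_{\mathfrak{nlq}}$. As $p^{m+1}$ divides $|I|$, this norm element maps to $\sum_{i<|I|}(1+i\lambda(\sigma)\epsilon)=0$.

Hence on $G_{K_{\mathfrak l}}$ the cocycle $\tilde c'$ is the coboundary of some $u_0+\epsilon u_1$. It follows that
$$\tilde c'(\sigma)=\epsilon\lambda(\sigma)u_0,\qquad(\mathrm{Fr}-1)u_0=\det(1-\mathrm{Fr})\,\tilde c(\mathrm{Fr}).$$
Thus $\mathcal D(\tilde c,\tilde c')=\epsilon\lambda(\sigma)x$, where $x=u_0+\operatorname{adj}(1-\mathrm{Fr})\tilde c(\mathrm{Fr})$ is fixed by $\mathrm{Fr}$.

In particular $x$ is fixed by multiplication by $\mathrm{Fr}^N\in G_{\mathfrak q}$. It is therefore a multiple of the norm element of a subgroup of order divisible by $p^m$, and its augmentation is zero. ∎

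We also use the standard formula for the local pairing at an $m$-prime. For coefficients killed by $p^m$ and unramified $y$, the pairing $\langle\kappa,y\rangle_{\mathfrak l}$ is a unit times $(\kappa(\sigma_{\mathfrak l}),y(\mathrm{Fr}_{\mathfrak l}))$.

By (τ), the endomorphism $\operatorname{adj}(1-\tau)$ has rank one. So
$$(\operatorname{adj}(1-\tau)x,\,x')=\alpha(x)\beta(x')$$
for non-zero linear forms $\alpha$ on $V/(\tau-1)V$ and $\beta$ on $V^D/(\tau-1)V^D$.

### 6.2 Proof of part 1

The Lie algebra of $\mathrm{Gal}(\Omega/K)$ is reductive and acts semisimply on $V$ and $V^D$. It has no invariants there, since these representations are irreducible and have non-zero Hodge–Tate weights. By comparison with Lie algebra cohomology, $H^1(\mathrm{Gal}(\Omega/K),-)$ vanishes on both.

Suppose that $y\in H^1_f(K,T^D)$ is not torsion, and choose cocycles for $z$ and $y$. Their restrictions to $G_\Omega$ are non-zero homomorphisms. By irreducibility their images span $V$ and $V^D$.

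A group is not a union of two proper subgroups, so some $g\in G_\Omega$ has $\alpha(z(g))\ne0$ and $\beta(y(g))\ne0$. For a suitable $\tau'=g^n\tau$ we then have
$$B:=\alpha(z(\tau'))\,\beta(y(\tau'))\ne0.$$

For each $m$, choose an $m$-prime $\mathfrak l$ such that $z$ and $y$ take the same values modulo $p^m$ at $\mathrm{Fr}_{\mathfrak l}$ as at $\tau'$. Since $\det(1-\tau)=0$, relation (6) gives $c_{\mathfrak l}=\epsilon_{\mathfrak l}\kappa$ for some $\kappa$. Lemma 6.1 and global reciprocity give $p^C\langle\kappa,y\rangle_{\mathfrak l}=0$.

Let $\nu\neq0$ kill the finite group $H^0(K,V/T)$. Lemma 6.2 gives
$$p^C\nu\,\Delta\,h_Kw_K\,B\equiv0\pmod{p^m}.$$
This is false for large $m$. Hence $H^1_f(K,V^D)=0$.

Give the cyclotomic character Hodge–Tate weight $1$. At one embedding of $K$, the weights of $V$ are
$$-a-1-r,\quad -r,\quad b+1-r,\quad a+b+2-r .$$
At the other, each is larger by $d+1$. Exactly $2+3$ of these eight weights are positive. The Poitou–Tate formula [FP, II.2.2] gives
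$$\dim H^1_f(K,V)-\dim H^1_f(K,V^D)=5-\dim V=1 .$$
By Theorem B the class $z$ lies in $H^1_f(K,V)$, so it spans that space. ∎

### 6.3 Proof of part 2

By part 1, $\mathrm{Sel}=H^1_f(K,V^D/T^D)$ is finite. Under (I), the prime $p$ is odd, $\Delta$ is a unit, and $H^1(K,T)$ is torsion-free. We may take $\alpha,\beta$ to be isomorphisms from $T/(\tau-1)T$ and $T^D/(\tau-1)T^D$ onto $\mathcal O$.

Let $i$ be the length of $H^1_f(K,T)/\mathcal Oz$. Write $p^m\mathcal O=\varpi^N\mathcal O$, with $m$ so large that $N>i$ and $\varpi^{N-i}\mathrm{Sel}=0$. We regard $\mathrm{Sel}$ as a submodule of $H^1(K,T^D/p^m)$. The *order* of an element means the length of the module it generates.

**The classes $\kappa_{\mathfrak n}$.** Apply §6.1 with $m+C$ in place of $m$. Since $H^0(K,T/\varpi)=0$, the functor $H^1(K,T\otimes-)$ is left exact on finite $R_{\mathfrak n}$-modules. The kernel of $R_{\mathfrak n}\to\prod_{\mathfrak l\mid\mathfrak n}R_{\mathfrak n/\mathfrak l}$ is generated by $\epsilon_{\mathfrak n}$. The determinant in (6) has constant term zero, so it kills $\epsilon_{\mathfrak n}$.

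By induction, therefore, $c_{\mathfrak n}=\epsilon_{\mathfrak n}\kappa_{\mathfrak n}$ for a unique class $\kappa_{\mathfrak n}$. Reduce these classes modulo $p^m$. Then $\kappa_1=z$, and Lemmas 6.1 and 6.2 give:

- **(i)** $\kappa_{\mathfrak n}$ annihilates $H^1_f(K_v,T^D)$ for $v\nmid\mathfrak n$.
- **(ii)** $\kappa_{\mathfrak{nl}}(\sigma_{\mathfrak l})$ is a unit times $\operatorname{adj}(1-\tau)\,\kappa_{\mathfrak n}(\mathrm{Fr}_{\mathfrak l})$.

**Choice of primes.** The element $\gamma$ is central in $\mathrm{Gal}(\Omega/K)$, and $\gamma-1$ is invertible on $T$ and $T^D$. So restriction to $G_\Omega$ is injective on $H^1(K,T/p^m)$ and $H^1(K,T^D/p^m)$.

If $\kappa$ has order $e>0$, then $\kappa(G_\Omega)$ spans $\varpi^{N-e}T/\varpi^NT$, by residual irreducibility. Hence the $g\in G_\Omega$ for which $\alpha(\kappa(g\tau))$ has order less than $e$ lie in one coset of a subgroup of index at least $3$. The same holds for $T^D$ and $\beta$. Two such cosets do not cover $G_\Omega$.

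List the non-zero elements of $\mathrm{Sel}$ as $y_1,\dots,y_s$. By Chebotarev's theorem we can successively choose $(m+C)$-primes $\mathfrak l_1,\dots,\mathfrak l_s$ as follows. Writing $\kappa^{(j)}=\kappa_{\mathfrak l_1\cdots\mathfrak l_j}$, the element $\alpha(\kappa^{(j-1)}(\mathrm{Fr}_{\mathfrak l_j}))$ has the same order as $\kappa^{(j-1)}$, and $\beta(y_j(\mathrm{Fr}_{\mathfrak l_j}))\ne0$.

Let $e_j$ be the order of $\kappa^{(j)}$. By (ii), $N-i=e_0\le e_1\le\dots\le e_s\le N$. Put
$$\mathrm{Sel}_j=\{y\in\mathrm{Sel}:\beta(y(\mathrm{Fr}_{\mathfrak l_n}))=0\text{ for all }n\le j\},$$
so that $\mathrm{Sel}_s=0$.

**The bound.** Let $y\in\mathrm{Sel}_{j-1}$ and $e=e_j$. Both $\kappa^{(j)}$ and $y$ are killed by $\varpi^e$. So they are the images, under multiplication by $\varpi^{N-e}$, of classes $\kappa'\in H^1(K,T/\varpi^e)$ and $y'\in H^1(K,T^D/\varpi^e)$.

At each $v$, the class $y'$ is the reduction of an element of $H^1_f(K_v,T^D)$ [R, Lemma 1.3.8]. By (i), the pairing $\langle\kappa',y'\rangle_v$ vanishes away from $\mathfrak l_1,\dots,\mathfrak l_j$. It also vanishes at $\mathfrak l_n$ for $n<j$, where $y'$ is locally trivial. Global reciprocity forces it to vanish at $\mathfrak l_j$.

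By (ii), this says that $\varpi^{e_j-e_{j-1}}\beta(y(\mathrm{Fr}_{\mathfrak l_j}))=0$ in $\mathcal O/\varpi^N$. So $\mathrm{Sel}_{j-1}/\mathrm{Sel}_j$ has length at most $e_j-e_{j-1}$. Summing over $j$ gives $\operatorname{length}\mathrm{Sel}\le e_s-e_0\le i$. ∎

## 7. Proof of Proposition D

**Part 1.** For $p\ge5$, the representation $V_\Pi$ is absolutely irreducible [W, Theorem 1.1]. Assume absolute irreducibility, and let $\mathbf G$ be the Zariski closure of $G_{\mathbb Q}$ acting on $V_\Pi\oplus\mathrm{Ind}\,\psi_p\oplus L(1)$, over $\overline L$. This group is reductive.

Let $\mathbf N$ be the identity component of the closure of $G_{K[1](\mu_{p^\infty})}$. It is normal, and $\mathbf G^\circ/\mathbf N$ is a central torus in $\mathbf G/\mathbf N$.

If (γ) fails, then $\det(1-g\mid V)$ vanishes on $\mathbf N$. So some weight of $V$, for a maximal torus of $\mathbf G^\circ$, comes from $\mathbf G^\circ/\mathbf N$. Hence some weight of $V_\Pi^*$ extends to a character of $\mathbf G^\circ$ with at most two $\mathbf G$-conjugates.

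By Clifford theory, the constituents of $V_\Pi^*|_{\mathbf G^\circ}$ are conjugate and have common dimension $1$, $2$ or $4$. In dimension $2$ or $4$, the derived group acts through the standard representation of $\mathrm{SL}_2$, $\mathrm{SL}_4$, $\mathrm{Sp}_4$ or $\mathrm{SO}_4$, or through $\mathrm{Sym}^3$. None of these has a zero weight. In dimension $1$, the four conjugate characters are distinct, because the Hodge–Tate weights are distinct. Each case is a contradiction.

**Part 2.** By local–global compatibility [W, Theorem 3.1], an inertia element at $\ell$, lying in $G_K$ and in the kernel of $\psi_p$, acts on $V^{\rm ss}$ as a regular unipotent. This forces absolute irreducibility, and the element serves as $\tau$.

**Part 3.** For almost all $p$, the residual image of $V_\Pi$ contains $\mathrm{Sp}_4(\mathbb F_p)$ [W, Theorem 1.2]. By the classification of symplectic groups containing a transvection [ADW], it then lies, up to conjugacy, between $\mathrm{Sp}_4(\mathbb F_q)$ and $\overline{\mathbb F}_p^\times\mathrm{GSp}_4(\mathbb F_q)$ for some $q$.

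The perfect group $\mathrm{Sp}_4(\mathbb F_q)$ lies in the image of $G_{K^{\rm ab}}$, so $T/\varpi T$ is absolutely irreducible. Take $\gamma_1\in G_{K^{\rm ab}}$ reducing to $-1$. A limit point $\gamma$ of the sequence $\gamma_1^{p^n}$ acts on $T$ as $-1$.

On $G_{K(\mu_{p^\infty})}$, the multiplier of $V_\Pi$ has order dividing some $n_0$ independent of $p$. So $4n_0$-th powers of elements of this group reduce into $\mathrm{Sp}_4(\mathbb F_q)$.

Let $p\nmid DN\mathfrak f$. The Artin symbol of a norm one unit $u\in(\mathcal O_K\otimes\mathbb Z_p)^\times$ fixes $\mu_{p^\infty}$, and $\psi_p$ takes the value $u^{\pm(d+1)}$ on it. These units reduce onto a cyclic group of order $p\pm1$.

If $p-1>8n_0(d+1)$, we can therefore find a $4n_0$-th power $\tau_1$ in $G_{K(\mu_{p^\infty})}$ such that $x=\psi_p(\tau_1)^{-1}\bmod\varpi$ satisfies $x^2\ne1$ and $x+x^{-1}\in\mathbb F_p$. Multiplying by an element of $G_{K^{\rm ab}}$, we may assume that $\tau_1$ acts semisimply on the reduction of $V_\Pi^*$, with eigenvalues $x,x^{-1},1,1$. Its eigenvalues on $T/\varpi T$ are then $x^2,1,x,x$.

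A limit point $\tau$ of the sequence $\tau_1^{p^{2n}}$ has the same reduction and acts on $T$ with finite order prime to $p$. Hence $T/(\tau-1)T\cong\mathcal O$. ∎
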